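\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\T{\mathbb T}\def\E{\mathbb E}\def\P{\mathbb P}
\def\cC{\mathcal C}\def\cH{\mathcal H}\def\cI{\mathcal I}\def\cQ{\mathcal Q}
\def\cE{\mathcal E}\def\cM{\mathcal M}\def\cA{\mathcal A}
\def\eps{\varepsilon}\def\one{\mathbf 1}\def\dd{\,\mathrm d}
\DeclareMathOperator{\com}{com}\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Nonlinear gating and multiplicative chaos\\ in singular SPDE--ODE systems in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berglund and Kuehn constructed local solutions for a reaction--diffusion equation driven by space-time white noise on the three-dimensional torus and coupled to a linear ODE. We treat nonlinear ODEs. If the ODE is affine in the diffusing variable $u$, it may depend in an arbitrary smooth way on the gating variables $v$, and the two renormalisation constants of the $\Phi^4_3$ model suffice. If it contains the term $u^2v$, as in the Gray--Scott and Brusselator models, the problem is critical. We show that local solutions still exist, with a third renormalisation constant, but that $v$ is then governed by a non-Gaussian multiplicative chaos. The Hausdorff dimension of this chaos decreases linearly in time, and the chaos vanishes after an explicit deterministic time.
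\end{abstract}

\section{Set-up and the problem left open in the article~\cite{BK16}}

On the torus $\T^3=(\R/\mathbb Z)^3$, consider the system
\begin{equation}\label{eq:sys}
 \partial_tu=\Delta u+F(u,v)+\xi\;,\qquad \partial_tv=G(u,v)\;,
\end{equation}
where $\xi$ is space-time white noise. Here $u$ is a membrane potential or an activator, and $v$ collects gating variables or concentrations of immobile species.

Berglund and Kuehn~\cite{BK16,BK19} proved local existence for a renormalised version of~\eqref{eq:sys} when $F$ is a cubic polynomial and $G$ is linear. Linearity lets them write $v$ as a time convolution of $u$, which they lift to a regularity structure. Many of the models behind~\eqref{eq:sys} have a nonlinear $G$, however. Gating equations contain products of $u$ and $v$, and the classical autocatalytic models contain $u^2v$. The remark following~\cite[Thm.~2.3]{BK16} leaves this case open, and suggests by power counting that $G$ may be taken quadratic in $u$ and linear in $v$. The general theory of subcritical SPDEs~\cite{Hai14,BCCH21} does not apply, because the second equation has no smoothing effect in space. Nonlinear gating has been treated when $u$ is a function, for instance in dimension one~\cite{SS16}.

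The following heuristic explains what to expect. Let $X$ be the stationary solution of $(\partial_t-\Delta+1)X=\xi$. At length scale $\ell$, its $k$th Wick power has size $\ell^{-k/2}$ and decorrelates in time $\ell^2$. The integral of this power over $[0,t]$ thus has size $\ell^{1-k/2}\sqrt t$, so integration in time gains one derivative in space.
\begin{enumerate}
\item For $k=1$ the integral is a H\"older function, which can drive any smooth ODE.
\item For $k=2$ it is a logarithmically correlated field, with covariance proportional to $t$. An ODE containing $u^2v$ exponentiates this field, so the regularity of $v$ should deteriorate as time passes. The usual power counting does not detect this.
\item For $k\ge3$ its variance diverges as a power of the cut-off.
\end{enumerate}
We give a solution theory for the first two cases.

\section{Results}

We consider nonlinearities of the form
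\begin{equation}\label{eq:FG}
 F=\gamma u^3+f_2(v)u^2+f_1(v)u+f_0(v)\;,\qquad G=g_2(v)u^2+g_1(v)u+g_0(v)\;,
\end{equation}
with $\gamma\in\R$. Let $m$ be a smooth, radial, compactly supported function with $|m|\le m(0)=1$. Let $\xi^\eps$ and $X^\eps$ be obtained from $\xi$ and $X$ by the spatial Fourier multiplier $m(\eps k)$. Write $\Gamma$ for the kernel of $S_t=e^{t(\Delta-1)}$, extended by zero to $t<0$, and $\cQ_\eps$ for the covariance function of $X^\eps$. Set
\[
 C_1=\cQ_\eps(0,0)\;,\qquad C_2=2\int_{\R\times\T^3}\Gamma\,\cQ_\eps^2\;,\qquad C_3=\int_\R\cQ_\eps(t,0)^2\dd t\;.
\]
The first two are the constants of the $\Phi^4_3$ model. The third equals $(16\pi^3)^{-1}\log\eps^{-1}+O(1)$. The renormalised system is
\begin{equation}\label{eq:ren}
\begin{aligned}
 \partial_tu^\eps&=\Delta u^\eps+F-(C_1+3\gamma C_2)(3\gamma u^\eps+f_2)-C_3\,g_2f_2'+\xi^\eps\;,\\
 \partial_tv^\eps&=G-C_1g_2-C_3\,g_2g_2'\;,
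\end{aligned}
\end{equation}
where all functions are evaluated at $(u^\eps,v^\eps)$.

Let $\cC^\alpha=B^\alpha_{\infty,\infty}(\T^3)$, with norm $\|\cdot\|_\alpha$. Throughout, $u_0\in\cC^\eta$ and $v_0\in\cC^\delta$, where
\[
 \eta\le-\tfrac35\;,\qquad 0<\delta\le\tfrac1{100}\;,\qquad \zeta:=\tfrac12(\delta-\eta)<\tfrac13\;,\qquad \kappa:=\tfrac{\delta}{10}\;.
\]
This allows any $u_0$ of regularity above $-\frac23$ and any H\"older continuous $v_0$. For $\eps>0$, the usual contraction argument gives a unique local mild solution of~\eqref{eq:ren} with $t^\zeta\|u^\eps_t\|_\delta$ and $\|v^\eps_t\|_\delta$ bounded.

We say that~\eqref{eq:ren} \emph{converges locally in $E$} if there are a random time $\tau>0$ and a process $(u,v)$ on $[0,\tau]$, both independent of the choice of $m$, with the following properties as $\eps\to0$. The solution exists on $[0,\tau]$ with probability tending to one, and $\sup_{t\le\tau}\|(u^\eps_t,v^\eps_t)-(u_t,v_t)\|_E\to0$ in probability.

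\begin{theorem}[Subcritical gating]\label{thm:sub}
Let $v$ take values in $\R^n$, let $g_2=0$, and let the other $f_k$ and $g_k$ be arbitrary smooth functions. Then~\eqref{eq:ren} converges locally in $\cC^\eta\times\cC^\delta$.
\end{theorem}

When $F$ is a cubic polynomial and $G$ is linear, this recovers the main theorem of~\cite{BK19}, with counterterms of the same form. The differences are that we mollify in space only, and that we do not need $v_0$ to have regularity above $1$.

\begin{theorem}[Critical gating]\label{thm:crit}
Let $v$ be scalar, let all $f_k$ and $g_k$ be affine, and assume $\lambda:=g_2'\neq0$ and $\gamma f_2'=0$. Then~\eqref{eq:ren} converges locally in $\cC^\eta\times\cC^{-\delta}$.
\end{theorem}

The case $\gamma=0$ covers the Gray--Scott, Schnakenberg, Sel'kov and Brusselator models with immobile substrate. For these, renormalisation replaces $u^2v$ by $(u^2-C_1+C_3)v$ in both equations. The case $f_2'=0$ covers the FitzHugh--Nagumo nonlinearity.

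The limit $v$ is described by the random functions
\begin{equation}\label{eq:M}
 M^\eps_{s,t}(x)=\exp\Bigl\{\lambda\int_s^t\bigl(X^\eps(t',x)^2-C_1\bigr)\dd t'-\lambda^2C_3(t-s)\Bigr\}\;.
\end{equation}

\begin{theorem}[Dimension and lifetime of the chaos]\label{thm:chaos}
Let $\lambda\ne0$ and $t_c=48\pi^3/\lambda^2$.
\begin{enumerate}
\item If $0<t<t_c$, then $M^\eps_{0,t}(x)\dd x$ converges weakly, in probability, to a random measure $M_{0,t}$. Almost surely this measure is nonzero, is carried by a set of Hausdorff dimension $3(1-t/t_c)$, and gives no mass to sets of smaller dimension.
\item If $t>t_c$, then $\int_{\T^3}M^\eps_{0,t}\to0$ in probability.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
In the setting of Theorem~\ref{thm:crit}, let $v_0>0$ and $G=b+g(u)v$ with a constant $b\ge0$, as in the Gray--Scott model.
\begin{enumerate}
\item Fix $t>0$. Almost surely on $\{t\le\tau\}$, the limit $v_t$ is a positive measure, and the smallest dimension of a set of positive mass is $3(1-t/t_c)$. In particular, $v_t$ is not a function.
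\item If $F=-u$ and $b=0$, then $v^\eps_t$ converges in probability for every $t\ne t_c$. The limit is a nonzero singular measure for $0<t<t_c$, and is zero for $t>t_c$.
\end{enumerate}
\end{cor}

\begin{remark}
The expectation of~\cite{BK16} that $G$ may be quadratic in $u$ is thus confirmed for these systems, but only in a modified form. In the second part of the corollary, omitting $C_3$ multiplies $v^\eps_t$ by a diverging factor. Moreover $\|v^\eps_t\|_{L^2}\to\infty$ in probability for $0<t<t_c$, since the limit is singular and nonzero. This is an obstacle to the terms $v^2$ in $F$ that were also envisaged there.

We do not treat quartic $F$, a coefficient $\gamma$ depending on $v$, the case $\gamma f_2'\neq0$ of Theorem~\ref{thm:crit}, or the time $t=t_c$. The results for fully coupled systems are local in time.
\end{remark}

The main idea is to trade regularity in time for regularity in space. The variable $v$ is too rough in space to be multiplied by Wick powers of $X$, but it is regular in time, and the products exist as Young integrals. No local expansion of $v$ is then needed, and so none of the shifted symbols of~\cite{BK19}. In the critical case we solve the ODE explicitly, and use it to eliminate $u^2v$ from the equation for $u$. Section~\ref{sec:int} derives the resulting integral equations, Section~\ref{sec:fix} solves them, and Section~\ref{sec:ren} constructs their random input.

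Several of our tools are borrowed. Young integration in mild formulations goes back to Gubinelli, Lejay and Tindel~\cite{GLT06}, and the gain from averaging in time is familiar from regularisation by noise~\cite{CG16}. The cubic term is handled by paracontrolled calculus~\cite{GIP15,CC18}, with the splitting used by Mourrat and Weber~\cite{MW17}. The proof of Theorem~\ref{thm:chaos} adapts Berestycki's approach~\cite{Ber17} to Kahane's Gaussian chaos~\cite{Kah85}; other non-Gaussian chaoses are constructed in~\cite{Jun20}. Multiplicative chaos also appears in the sine-Gordon and Liouville equations~\cite{HS16,Gar20}. There it comes from an exponential nonlinearity, and its parameter does not change with time.

\section{Alternative integral equations}\label{sec:int}

\subsection{Distributions in time}

We write $fg=f\prec g+f\circ g+f\succ g$ for Bony's decomposition, $\succeq$ for $\succ+\,\circ$, and $\com(f,g,h)=(f\prec g)\circ h-f(g\circ h)$. We use the following standard bounds~\cite{GIP15,MW17}, valid on bounded time intervals:
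\begin{align*}
 \|f\prec g\|_\beta&\lesssim\|f\|_{L^\infty}\|g\|_\beta\;,\\
 \|f\prec g\|_{\alpha+\beta}&\lesssim\|f\|_\alpha\|g\|_\beta&&(\alpha<0)\;,\\
 \|f\circ g\|_{\alpha+\beta}&\lesssim\|f\|_\alpha\|g\|_\beta&&(\alpha+\beta>0)\;,\\
 \|\com(f,g,h)\|_{\alpha+\beta+\beta'}&\lesssim\|f\|_\alpha\|g\|_\beta\|h\|_{\beta'}&&(0<\alpha<1,\ -\alpha<\beta+\beta'<0)\;,\\
 \|S_tf\|_{\alpha+2\theta}&\lesssim t^{-\theta}\|f\|_\alpha&&(\theta\ge0)\;,\\
 \|(S_t-1)f\|_\alpha&\lesssim t^\theta\|f\|_{\alpha+2\theta}&&(0\le\theta\le1)\;,\\
 \|S_t(f\prec g)-f\prec S_tg\|_{\alpha+\beta+2\theta}&\lesssim t^{-\theta}\|f\|_\alpha\|g\|_\beta&&(0<\alpha<1,\ \theta\ge0)\;.
\end{align*}

Let $E$ be a Banach space. We denote by $C(E)$ and $C^\beta(E)$ the continuous and H\"older continuous paths on $[0,T]$. The weighted space $C^\beta_\mu(E)$ has norm
\[
 \sup_{0<t\le T}t^\mu\|f_t\|+\sup_{t/2\le s<t\le T}t^{\mu+\beta}\frac{\|f_t-f_s\|}{(t-s)^\beta}\;.
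\]
For $0\le\mu<\beta\le1$, let $\cH^\beta_\mu(E)$ be the space of time derivatives $h=\partial_tH$ of $E$-valued paths, with norm
\[
 \sup_{0\le s<t\le T}t^\mu\frac{\|H_t-H_s\|}{(t-s)^\beta}\;.
\]
We write $\cH^\beta=\cH^\beta_0$ and $\int_s^th=H_t-H_s$. Note that $\cH^\beta_\mu\subset\cH^{\beta-\mu}$. If $\|h_t\|\lesssim t^{-\mu}$ with $\mu<1$, then $h\in\cH^1_\mu$.

\begin{lemma}[Products]\label{lem:young}
Let $E_1\times E_2\to E_3$ be a bounded bilinear map, and let $\beta+\beta'>1$ and $\mu<\beta$. Young integration extends it to a bounded bilinear map $C^{\beta'}_\mu(E_1)\times\cH^\beta(E_2)\to\cH^\beta_\mu(E_3)$.
\end{lemma}

\begin{lemma}[Schauder estimate]\label{lem:schauder}
Let $h$ have norm $1$ in $\cH^\beta_\mu(\cC^\alpha)$, and put $(\cI h)_t=\int_0^tS_{t-s}\dd H_s$. Let $\alpha'\ge\alpha$ and $\theta\ge0$ satisfy $\alpha'+2\theta<\alpha+2\beta$, and set $e=\beta-\mu-\frac12(\alpha'-\alpha)$. Then, for $t/2\le s<t$,
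\[
 \|(\cI h)_t\|_{\alpha'}\lesssim t^e\;,\qquad\|(\cI h)_t-(\cI h)_s\|_{\alpha'}\lesssim t^{e-\theta}(t-s)^\theta\;.
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:young}. Their constants are uniform over bounded $T$.

\subsection{The equation for $u$}

In the rest of this section $\eps>0$ is fixed and omitted from the notation. Let
\[
 X_2=X^2-C_1\;,\qquad X_3=X^3-3C_1X\;,\qquad Y_k=\Gamma*X_k\;,
\]
where the convolution is in space and time, and let
\[
 Z_1=Y_3\circ X\;,\qquad Z_2=Y_2\circ X_2-C_2\;,\qquad Z_3=Y_3\circ X_2-3C_2X\;.
\]
Put $a_0=f_0(v)$, $a_1=f_1(v)+1$ and $a_2=f_2(v)$. We write
\[
 u=X+r\;,\qquad r=\gamma Y_3+\phi\;,\qquad\psi=3\gamma r+a_2\;.
\]
Assume first that $g_2f_2'=0$. Expanding the first equation in~\eqref{eq:ren} gives
\[
 (\partial_t-\Delta+1)\phi=\psi X_2-3\gamma C_2(\psi+3\gamma X)+(3\gamma r^2+2a_2r+a_1)X+\gamma r^3+a_2r^2+a_1r+a_0\;,
\]
with initial value $\phi_0=u_0-X(0)-\gamma Y_3(0)$. We split $\phi=\phi_1+\phi_2$, where $\phi_1=\cI(\psi\prec X_2)$. Then $\phi_1=\psi\prec Y_2+D$, with
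\begin{equation}\label{eq:D}
\begin{aligned}
 D_t={}&\int_0^t\bigl[S_{t-s}(\psi_s\prec X_2(s))-\psi_s\prec S_{t-s}X_2(s)\bigr]\dd s\\
 &+\int_0^t(\psi_s-\psi_t)\prec S_{t-s}X_2(s)\dd s-\psi_t\prec S_tY_2(0)\;.
\end{aligned}
\end{equation}
Hence $\phi\circ X_2-C_2\psi=\psi Z_2+\com(\psi,Y_2,X_2)+(D+\phi_2)\circ X_2$. The equation becomes
\begin{equation}\label{eq:phi}
 \phi_1=\cI(\psi\prec X_2)\;,\qquad\phi_2=S_t\phi_0+\cI(h_1+h_2+h_3)\;,
\end{equation}
where
\begin{align*}
 h_1&=3\gamma\bigl[r\succ X_2+\gamma Z_3+\psi Z_2+\com(\psi,Y_2,X_2)+(D+\phi_2)\circ X_2+r^2X\bigr]+\gamma r^3\;,\\
 h_2&=a_2\succeq X_2+2\gamma a_2(XY_3)+2a_2\phi X+a_2r^2\;,\\
 h_3&=a_1X+a_1r+a_0\;.
\end{align*}
In $h_1$ we read $r^2X$ as $\gamma^2Y_3^2X+2\gamma\phi\,(Y_3X)+\phi^2X$, with the resonant parts given by
\begin{equation}\label{eq:res}
 Y_3\circ X=Z_1\;,\qquad Y_3^2\circ X=2Y_3Z_1+2\com(Y_3,Y_3,X)+(Y_3\circ Y_3)\circ X\;.
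\end{equation}

\subsection{The equation for $v$}

If $g_2=0$, we use the integral form of the ODE,
\begin{equation}\label{eq:vsub}
 v_t=v_0+\int_0^t\bigl[g_0(v)+g_1(v)r+g_1(v)X\bigr]\;.
\end{equation}

In the setting of Theorem~\ref{thm:crit}, we translate $v$ by a constant so that $g_2(v)=\lambda v$. This does not change the form of~\eqref{eq:ren}. Then $G=b(u)+(\lambda u^2+c(u))v$ with $b$ and $c$ affine. Since $u^2-C_1=X_2+2rX+r^2$, variation of constants gives
\begin{equation}\label{eq:vcrit}
 v_t=e^{L_t}\Bigl[M_{0,t}v_0+\int_0^tM_{s,t}\dd B_s\Bigr]\;,
\end{equation}
where
\[
 L_t=\int_0^t\bigl[\lambda(2\gamma XY_3+2\phi X+r^2)+c(u)\bigr]\;,\qquad B_t=\int_0^te^{-L}b(u)\;.
\]

If $f_2'=0$, we couple~\eqref{eq:vcrit} to~\eqref{eq:phi}. If $f_2'\ne0$, then $\gamma=0$, and we subtract $f_2'/\lambda$ times the ODE from the equation for $u$. With $\tilde a_k=a_k-\lambda^{-1}f_2'g_k(v)$, which is affine in $v$, this yields
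\begin{equation}\label{eq:phicrit}
 \phi=S_t\phi_0+\cI h_4\;,\qquad h_4=\lambda^{-1}f_2'\,\partial_tv+f_2(0)(X_2+2\phi X+\phi^2)+\tilde a_1(X+\phi)+\tilde a_0\;.
\end{equation}
No renormalisation constant appears in~\eqref{eq:phi}--\eqref{eq:phicrit}.

\section{Fixed point argument}\label{sec:fix}

We now regard the random objects as deterministic data on an interval $[0,T_0]$, with $T_0\le1$. The first group is the usual input of the $\Phi^4_3$ equation:
\begin{equation}\label{eq:data1}
\begin{gathered}
 X,Z_3\in C(\cC^{-1/2-\kappa})\;,\qquad X_2\in C(\cC^{-1-\kappa})\;,\qquad Z_1,Z_2\in C(\cC^{-\kappa})\;,\\
 Y_2\in C(\cC^{1-\kappa})\;,\qquad Y_3\in C(\cC^{1/2-\kappa})\cap C^{1/8}(L^\infty)\;.
\end{gathered}
\end{equation}
The second group expresses the gain from integration in time:
\begin{equation}\label{eq:data2}
 X\in\cH^{0.74}(\cC^\delta)\;,\qquad X_2\in\cH^{1/2-\kappa}(\cC^{-\kappa})\;,\qquad XY_3\in\cH^{1/2-\kappa}(\cC^\delta)\;.
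\end{equation}
In the critical case we also need $M\in\cM$. The norm of $\cM$ is the smallest $R$ such that, for $0\le s\le s'\le t\le t'\le T_0$,
\begin{equation}\label{eq:data3}
\begin{gathered}
 \|M_{s,t}\|_{-\kappa}\le R\;,\qquad\|M_{s,t}-M_{s',t}\|_{-\kappa}\le R(s'-s)^{2/5}\;,\qquad\|M_{s,t'}-M_{s,t}\|_{-\kappa}\le R(t'-t)^{2/5}\;,\\
 \|M_{s,t'}-M_{s,t}-M_{s',t'}+M_{s',t}\|_{-\kappa}\le R(s'-s)^{2/5}(t'-t)^{2/5}\;.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:fix}
For every $R$ there is $T\in(0,T_0]$ with the following property. If the data above, $\|u_0\|_\eta$ and $\|v_0\|_\delta$ are bounded by $R$, then each of the systems
\[
 \text{\eqref{eq:phi}, \eqref{eq:vsub}}\;;\qquad\text{\eqref{eq:phi}, \eqref{eq:vcrit} with $f_2$ constant}\;;\qquad\text{\eqref{eq:phicrit}, \eqref{eq:vcrit} with $\gamma=0$}
\]
has a solution on $[0,T]$, given by a contraction. The pair $(u,v)$ is Lipschitz in the data, uniformly on $[0,T]$. The norm is that of $\cC^\eta\times\cC^\delta$ for the first system, and that of $\cC^\eta\times\cC^{-\kappa}$ for the other two.
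\end{prop}

\begin{proof}
Let $\cE_0=C^{0.3}_\zeta(\cC^\delta)$, and define
\[
 \|\phi\|_{\cE_1}=\|\phi\|_{\cE_0}+\sup_tt^{\zeta+1/4}\|\phi_t\|_{1/2+\delta}\;,\qquad
 \|\phi\|_{\cE_2}=\|\phi\|_{\cE_1}+\sup_tt^{\zeta+1/2}\|\phi_t\|_{1+\delta/2}\;.
\]
Then $\|S_t\phi_0\|_{\cE_2}\lesssim\|\phi_0\|_\eta$. Call a triple $(\beta,\mu,\alpha)$ \emph{admissible} if
\[
 \mu<\beta\;,\qquad\eta\le\alpha\le\delta\;,\qquad\alpha+2\beta>1+\delta/2\;.
\]
For such a triple, Lemma~\ref{lem:schauder} shows that $\cI$ maps $\cH^\beta_\mu(\cC^\alpha)$ into $\cE_2\cap L^\infty(\cC^\eta)$ with norm $O(T^{\beta-\mu})$.

The constants below are uniform when the data and the unknowns lie in bounded sets. Every operation is either multilinear or a superposition $v\mapsto f(v)$ with smooth $f$. A superposition is $C^2$ on the algebra $\cC^\delta$, with derivatives bounded on bounded sets, and is therefore Lipschitz on bounded sets of $C^\beta(\cC^\delta)$. Each bound below thus comes with the corresponding Lipschitz bound.

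\smallskip\noindent\emph{First system.} We look for $(\phi_1,\phi_2,v)$ in $\cE_1\times\cE_2\times C^{5/8}(\cC^\delta)$. We have $\|\psi_s\|_\delta\lesssim s^{-\zeta}$, so $\psi\prec X_2\in\cH^1_\zeta(\cC^{-1-\kappa})$. By Lemma~\ref{lem:schauder}, $\cI(\psi\prec X_2)$ has norm $O(T^{1/10})$ in $\cE_1\cap L^\infty(\cC^\eta)$.

For all $s<t$ we also have $\|\psi_t-\psi_s\|_{L^\infty}\lesssim s^{-\zeta-\delta/2}(t-s)^{\delta/2}$. Hence~\eqref{eq:D} gives
\[
 \|D_t\|_{1+\delta/2}\lesssim\int_0^t(t-s)^{-1+\delta/4-\kappa/2}s^{-\zeta-\delta/2}\dd s+t^{-\zeta-\delta/4-\kappa/2}\lesssim t^{-\zeta-\delta}\;.
\]
By~\eqref{eq:res}, both $Y_3X$ and $Y_3^2X$ lie in $C(\cC^{-1/2-\kappa})$. Furthermore $\|\phi_t^2\|_{1/2+\delta}\lesssim t^{-2\zeta-1/4}$. The terms of $h_1+h_2+h_3$ therefore belong to $\cH^\beta_\mu(\cC^\alpha)$ with the following exponents.
\[
\begin{array}{l|ccc}
 \text{term}&\beta&\mu&\alpha\\\hline
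 r\succ X_2,\ \ Z_3,\ \ r^2X&1&2\zeta+\frac14&-\frac12-2\kappa\\
 \psi Z_2,\ \ \com(\psi,Y_2,X_2),\ \ (D+\phi_2)\circ X_2&1&\zeta+\frac12&-\kappa\\
 r^3,\ \ a_2r^2,\ \ a_1r,\ \ a_0&1&3\zeta&\delta\\
 a_2\succeq X_2,\ \ a_2(XY_3)&\frac12-\kappa&0&\delta-\kappa\\
 a_2\phi X,\ \ a_1X&0.74&\zeta&\delta
\end{array}
\]
The first three rows are pointwise in time. The last two use Lemma~\ref{lem:young} and~\eqref{eq:data2}. For the fourth row, $a_2\in C^{5/8}(\cC^\delta)$, $\frac58+\frac12-\kappa>1$, and $\succeq$ maps $\cC^\delta\times\cC^{-\kappa}$ into $\cC^{\delta-\kappa}$. For the fifth, $a_2\phi$ and $a_1$ lie in $\cE_0$, and $0.3+0.74>1$. All five triples are admissible, because $\zeta<\frac13$ and $3\kappa<\delta/2$.

The integrand in~\eqref{eq:vsub} lies in $\cH^1_\zeta(\cC^\delta)+\cH^{0.74}(\cC^\delta)\subset\cH^{2/3}(\cC^\delta)$. Its integral is thus $O(T^{1/24})$ in $C^{5/8}(\cC^\delta)$.

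The fixed-point map is therefore the sum of the constant $(0,S_t\phi_0,v_0)$ and of a map whose size and Lipschitz constant on bounded sets are $O(T^{c_0})$, for some $c_0>0$. For small $T$ it is a contraction of the unit ball around this constant. Its fixed point is Lipschitz in the data.

\smallskip\noindent\emph{The map~\eqref{eq:vcrit}.} Let $\phi\in\cE_0$. In the algebra $\cC^\delta$ we have $\phi X\in\cH^{0.74}_\zeta$ and $r^2\in\cH^1_{2\zeta}$. With~\eqref{eq:data2}, this shows that $L$ and $e^{\pm L}$ lie in $C^{1/3}(\cC^\delta)$. Lemma~\ref{lem:young} applies to $e^{-L}X$, and $e^{-L}r\in\cH^1_\zeta$, so $B\in C^{2/3}(\cC^\delta)$. For $t<t'$, the increment of the integral in~\eqref{eq:vcrit} is
\[
 \int_0^t(M_{s,t'}-M_{s,t})\dd B_s+\int_t^{t'}M_{s,t'}\dd B_s\;.
\]
Since $\frac25+\frac23>1$, these are Young integrals. By~\eqref{eq:data3}, their $\cC^{-\kappa}$-norms are $O((t'-t)^{2/5})$ and $O((t'-t)^{2/3})$. Hence $\phi\mapsto v$ is bounded and Lipschitz from bounded sets of $\cE_0$ into $C^{1/3}(\cC^{-\kappa})$.

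\smallskip\noindent\emph{Second system.} We substitute this map into~\eqref{eq:phi}. As $a_2$ is constant, $v$ enters only through $h_3$, where it appears linearly. We have $a_1X\in\cH^{0.74}(\cC^{-\kappa})$ by Lemma~\ref{lem:young}, and $a_1r+a_0\in\cH^1_\zeta(\cC^{-\kappa})$. Both triples are admissible, and we conclude as before in $\cE_1\times\cE_2$.

\smallskip\noindent\emph{Third system.} The bounds just obtained show that every term of $h_4$, including $\partial_tv$, lies in $\cH^{1/3}(\cC^{-\kappa})$. Since $\delta+0.6<\frac23-\kappa$, Lemma~\ref{lem:schauder} shows that $\cI h_4$ has norm $O(T^{1/4})$ in $\cE_0\cap L^\infty(\cC^\eta)$. We obtain a contraction in $\cE_0$.
\end{proof}

\section{Renormalisation}\label{sec:ren}

It remains to show that the data converge. For the first group this is the known construction of the $\Phi^4_3$ diagrams, see~\cite{CC18}, and~\cite{MWX17,GH19} for the stationary version.

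\begin{prop}\label{prop:known}
As $\eps\to0$, the fields $X,X_2,Y_2,Y_3,Z_1,Z_2,Z_3$ built from $\xi^\eps$ converge in probability in the spaces~\eqref{eq:data1}. The limits do not depend on $m$.
\end{prop}

\begin{lemma}\label{lem:mixed}
The same holds for $X$, $X_2$ and $XY_3$ in the spaces~\eqref{eq:data2}, on every bounded time interval.
\end{lemma}

The proof is in Appendix~\ref{app:mixed}. For the chaos we need two lemmas, proved in Appendix~\ref{app:moments}. Let $\cQ$ be the covariance of $X$, and let $\cQ_{\eps,\eps'}$ be the cross-covariance of $X^\eps$ and $X^{\eps'}$. The two fields may use different mollifiers.

\begin{lemma}\label{lem:cov}
Let $\ell=|x|\vee\eps\vee\eps'\le1$. Then
\[
 |\cQ_{\eps,\eps'}(t,x)|\lesssim\frac{e^{-|t|/2}}{|t|^{1/2}+\ell}\;,\qquad\int_\R\cQ_{\eps,\eps'}(t,x)^2\dd t=\frac1{16\pi^3}\log\frac1\ell+O(1)\;.
\]
\end{lemma}

For a complex step function $w$, set $N^\eps(w,x)=\lambda\int w(t)X_2^\eps(t,x)\dd t$. Let
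\[
 q(h)=|\lambda|\,h^{1/3}\,\|\cQ(\cdot,0)\|_{L^{3/2}(-h,h)}\lesssim h^{1/2}\;.
\]

\begin{lemma}\label{lem:exp}
Let $w_i=\sum_j\theta_{ij}\one_{I_{ij}}$, with finitely many intervals $I_{ij}$, and assume $\sum_{i,j}|\theta_{ij}|\,q(|I_{ij}|)\le\frac14$. Then
\[
 \E\exp\sum_iN^{\eps_i}(w_i,x_i)=\exp\Bigl\{\lambda^2\sum_{i,l}\iint w_i(t)w_l(t')\,\cQ_{\eps_i,\eps_l}(t-t',x_i-x_l)^2\dd t\dd t'+\mathcal R\Bigr\}\;,
\]
with $|\mathcal R|\le1$. If some of the $\eps_i$ tend to zero and the others are fixed, then $\mathcal R$ converges.
\end{lemma}

The constant $C_3$ cancels the divergence of the diagonal terms in this formula. Indeed,
\begin{equation}\label{eq:diag}
 \iint w(t)w(t')\cQ_\eps(t-t',0)^2-C_3\int w^2=-\frac12\iint\bigl(w(t)-w(t')\bigr)^2\cQ_\eps(t-t',0)^2\;.
\end{equation}
By Lemma~\ref{lem:cov}, the right-hand side converges as $\eps\to0$. For $w=\one_I$, it is $O(|I|\log(2+|I|^{-1}))$ uniformly in $\eps$.

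\begin{prop}\label{prop:M}
There is a deterministic $T_0\in(0,1\wedge t_c)$ such that $M^\eps$ converges in probability in $\cM$. The limit does not depend on $m$.
\end{prop}

We prove this in Appendix~\ref{app:M}, and Theorem~\ref{thm:chaos} in Appendix~\ref{app:chaos}.

\begin{proof}[Proof of Theorems~\ref{thm:sub} and~\ref{thm:crit}]
Let $R-1$ be the largest of the norms of the limiting data and the initial conditions. Let $\tau$ be the corresponding time in Proposition~\ref{prop:fix}. With probability tending to one, the data at level $\eps$ are bounded by $R$. For these data all Young integrals are ordinary integrals. Reversing the computations of Section~\ref{sec:int} then shows that the fixed point gives the solution of~\eqref{eq:ren}. Convergence follows from the Lipschitz dependence on the data.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By~\eqref{eq:vcrit},
\[
 v_t=v_0e^{L_t}M_{0,t}+b\int_0^te^{L_t-L_s}M_{s,t}\dd s\;,
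\]
where $L$ is continuous and each $M_{s,t}$ is a positive measure. By Theorem~\ref{thm:chaos}, the first term charges a set of dimension $3(1-t/t_c)$ and no set of smaller dimension. The measure $M_{s,t}$ has the law of $M_{0,t-s}$. By Fubini's theorem, almost surely, for almost every $s$ it charges no set of dimension below $3(1-t/t_c)$. This proves the first claim.

For the second, $\phi^\eps_t=S_t(u_0-X^\eps(0))$ is explicit. By Lemmas~\ref{lem:young} and~\ref{lem:mixed}, $L^\eps_t$ converges in $\cC^\delta$ for every $t$. Now apply Theorem~\ref{thm:chaos} to $v^\eps_t=v_0e^{L^\eps_t}M^\eps_{0,t}$.
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:young} and~\ref{lem:schauder}}\label{app:young}

Let $f$ and $h$ have norm $1$. For $t/2\le s<t$, Young's inequality~\cite{You36} gives
\[
 \Bigl\|\int_s^tf\dd H\Bigr\|\lesssim t^{-\mu}(t-s)^\beta+t^{-\mu-\beta'}(t-s)^{\beta+\beta'}\lesssim t^{-\mu}(t-s)^\beta\;.
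\]
For $s<t/2$, we sum this bound over the intervals $[2^{-k-1}t,2^{-k}t]\cap[s,t]$. As $\mu<\beta$, the sum is $O(t^{\beta-\mu})$. This proves Lemma~\ref{lem:young}.

For Lemma~\ref{lem:schauder}, integration by parts gives
\[
 \int_s^tS_{t-s'}\dd H_{s'}=S_{t-s}(H_t-H_s)+\int_s^t(1-\Delta)S_{t-s'}(H_t-H_{s'})\dd s'\;,
\]
and we take this as the definition of the left-hand side. Its $\cC^{\alpha'}$-norm is $O(t^{-\mu}(t-s)^{\beta-(\alpha'-\alpha)/2})$. Taking $s=0$ gives the first bound. The increment $(\cI h)_t-(\cI h)_s$ is the sum of this integral and of $(S_{t-s}-1)(\cI h)_s$. The latter has norm $\lesssim(t-s)^\theta\|(\cI h)_s\|_{\alpha'+2\theta}\lesssim(t-s)^\theta s^{e-\theta}$.\qed

\section{Proof of Lemma~\ref{lem:mixed}}\label{app:mixed}

For $k\in2\pi\mathbb Z^3$, put $\omega_k=\langle k\rangle^2=1+|k|^2$. The Fourier coefficients of $\cQ(t,\cdot)$ are $e^{-\omega_k|t|}/(2\omega_k)$. Let $\Delta_j$ denote the Littlewood--Paley blocks. Since $|m|\le1$, we may omit the mollifier in upper bounds. For $\theta\in[\frac12,1]$,
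\[
 \E\Bigl|\Delta_j\int_s^tX\Bigr|^2\lesssim\sum_{\langle k\rangle\sim2^j}\omega_k^{-1}\min\bigl\{(t-s)^2,(t-s)\omega_k^{-1}\bigr\}\lesssim2^{j(4\theta-3)}(t-s)^{2\theta}\;.
\]
We use this with $\theta=0.742$, for which $\frac32-2\theta>\delta$.

Let $W$ be a stationary field whose covariance has nonnegative spatial Fourier coefficients, and let $\mathsf s_W(k)$ be the integral over time of the $k$th coefficient. Then
\[
 \E\Bigl|\Delta_j\int_s^tW\Bigr|^2\lesssim(t-s)\sum_{\langle k\rangle\sim2^j}\mathsf s_W(k)\;.
\]
The following convolution estimates are understood up to an arbitrarily small loss in the power of $\langle k\rangle$. For $n=2,3$,
\[
 \mathsf s_{X_n}(k)\lesssim\sum_{k_1+\dots+k_n=k}\frac1{\omega_{k_1}\cdots\omega_{k_n}(\omega_{k_1}+\dots+\omega_{k_n})}\lesssim\langle k\rangle^{n-5}\;.
\]
The case $n=2$ is the bound needed for $X_2$. The case $n=3$ shows that the $k$th coefficient of the covariance of $Y_3$ is $O(\langle k\rangle^{-4})$ uniformly in time, and that $\mathsf s_{Y_3}(k)\lesssim\langle k\rangle^{-6}$.

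By Wick's formula, $XY_3=W_4+3(\Gamma\cQ)*X_2$, where $W_4$ lies in the fourth chaos. The time integral of the $k$th coefficient of $\Gamma\cQ$ is $O(\langle k\rangle^{-1})$. The second term therefore has $\mathsf s(k)\lesssim\langle k\rangle^{-5}$. Symmetrising a kernel decreases its $L^2$-norm, so the variances of $W_4$ are bounded by a multiple of those of a product of independent copies of $X$ and $Y_3$. For that product,
\[
 \mathsf s(k)\lesssim\sum_{k_1+k_2=k}\langle k_1\rangle^{-4}\langle k_2\rangle^{-2}(\omega_{k_1}+\omega_{k_2})^{-1}\lesssim\langle k\rangle^{-4}\;.
\]
Hence $\E|\Delta_j\int_s^tXY_3|^2\lesssim(t-s)2^{-j/2}$.

For the difference of two regularisations, each summand acquires a factor $O(((\eps\vee\eps')\max_i|k_i|)^a)$ with $a>0$ arbitrarily small. The same bounds then hold with a prefactor $(\eps\vee\eps')^a$. Hypercontractivity, Besov embedding and Kolmogorov's criterion finish the proof.\qed

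\section{Proofs of Lemmas~\ref{lem:cov} and~\ref{lem:exp}}\label{app:moments}

We have $\cQ(t,x)=\frac12\int_{|t|}^\infty\Gamma(s,x)\dd s$. The Gaussian bound on $\Gamma$ gives $\cQ(t,x)\lesssim e^{-|t|/2}(|t|^{1/2}+|x|)^{-1}$. Convolution with a rescaled Schwartz function preserves the bounds $|t|^{-1/2}$ and $|x|^{-1}$, and $\sum_k|m(\eps k)|\omega_k^{-1}\lesssim\eps^{-1}$. This proves the first claim of Lemma~\ref{lem:cov}.

It follows that the regions $|t|\le\ell^2$ and $|t|\ge1$ contribute $O(1)$ to the integral. For $\ell^2\le|t|\le1$,
\[
 |\cQ_{\eps,\eps'}(t,x)-\cQ(t,0)|\lesssim\sum_k\ell|k|\,\omega_k^{-1}e^{-\omega_k|t|}\lesssim\frac\ell{|t|}\;,\qquad\cQ(t,0)=\frac{|t|^{-1/2}}{(4\pi)^{3/2}}+O(1)\;.
\]
Squaring and integrating gives $4(4\pi)^{-3}\log\ell^{-1}+O(1)$, as claimed.

For Lemma~\ref{lem:exp}, write $X^\eps(t,x)=\xi(e^\eps_{t,x})$, and let $A^\eps_I(x)=\lambda\int_Ie^\eps_{t,x}\otimes e^\eps_{t,x}\dd t$. Then $\sum_iN^{\eps_i}(w_i,x_i)$ is the centred Gaussian quadratic form associated with $A=\sum\theta_{ij}A^{\eps_i}_{I_{ij}}(x_i)$. The operator $A^\eps_I(x)/\lambda$ is nonnegative, and $0\le\cQ_\eps(t,0)\le\cQ(t,0)$. Young's convolution inequality therefore bounds its Schatten norm:
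\[
 \|A^\eps_I(x)\|_{S^3}^3=|\lambda|^3\int_{I^3}\cQ_\eps(t_1-t_2,0)\,\cQ_\eps(t_2-t_3,0)\,\cQ_\eps(t_3-t_1,0)\le q(|I|)^3\;.
\]
Thus $\|A\|_{S^3}\le\frac14$, and $|\tr A^n|\le4^{-n}$ for $n\ge3$. The expectation equals
\[
 \exp\sum_{n\ge2}\frac{2^{n-1}}n\tr A^n\;.
\]
This follows by diagonalisation for real $\theta_{ij}$, and by analytic continuation in general. The term $n=2$ is the double integral in the statement, and the other terms add up to at most $1$ in modulus.

For $n\ge3$, $\tr A^n$ is a linear combination of cyclic integrals of $n$ covariances. Each covariance is bounded by $C|t-t'|^{-1/2}$, and the cyclic product of these bounds is integrable. So $\mathcal R$ converges by dominated convergence.\qed

\section{Proof of Proposition~\ref{prop:M}}\label{app:M}

Let $I=[s,s']$, $J_0=[s',t]$ and $J=[t,t']$, and write $M_I=M^\eps_{s,s'}$, and so on. The last increment in~\eqref{eq:data3} is
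\[
 \Theta=(M_I-1)\,M_{J_0}\,(M_J-1)\;.
\]
Fix an even integer $p$ and distinct points $x_1,\dots,x_p$. Put $w_i=\theta_i\one_I+\one_{J_0}+\theta_i'\one_J$ and
\[
 \Psi(\theta,\theta')=\E\exp\sum_{i=1}^p\Bigl[N^\eps(w_i,x_i)-\lambda^2C_3\int w_i^2\Bigr]\;.
\]
Since $\theta^2=\theta$ on $\{0,1\}$, we have
\begin{equation}\label{eq:mixedder}
 \E\prod_i\Theta(x_i)=\int_{[0,1]^{2p}}\Bigl(\prod_i\partial_{\theta_i}\partial_{\theta_i'}\Bigr)\Psi\dd\theta\dd\theta'\;.
\end{equation}

We bound $\Psi$ on the complex polydisc $|\theta_i|\le2|I|^{-9/20}$, $|\theta_i'|\le2|J|^{-9/20}$. As $q(h)\lesssim h^{1/2}$, Lemma~\ref{lem:exp} applies there once $pT_0^{1/20}$ is small. By~\eqref{eq:diag}, the diagonal terms are bounded. We have $\|w_i\|_{L^2}^2\lesssim T_0^{1/10}$, so by Lemma~\ref{lem:cov} the term with $i\ne l$ is $O(T_0^{1/10}(1+\log|x_i-x_l|^{-1}))$. Hence
\[
 |\Psi|\lesssim\prod_{i<l}|x_i-x_l|^{-\varsigma}\;,\qquad\varsigma=O(T_0^{1/10})\;.
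\]
By Cauchy's inequalities, \eqref{eq:mixedder} is bounded by this product times $C(|I||J|)^{9p/20}$.

We integrate this bound against the kernel of $\Delta_j$ in each variable, and apply H\"older's inequality over the $\binom p2$ pairs. If $\varsigma\binom p2<3$, the result is
\[
 \E|\Delta_j\Theta(x)|^p\lesssim(|I||J|)^{9p/20}\,2^{j\varsigma\binom p2}\;.
\]
Choose $p$ large and then $T_0$ small. Besov embedding yields $\E\|\Theta\|_{-\kappa/2}^p\lesssim(|I||J|)^{9p/20}$, uniformly in $\eps$. Omitting one or both outer factors of $\Theta$ gives the analogous bounds for the other three quantities in~\eqref{eq:data3}.

Kolmogorov's criterion now bounds those three quantities in $L^p(\P)$, with $0.42$ in place of $\frac25$ and $\kappa/2$ in place of $\kappa$. For the fourth, sum the moment bound over all pairs of dyadic intervals with $I$ to the left of $J$. This shows that $\sup\|\Theta\|_{-\kappa/2}(|I||J|)^{-0.42}$ over such pairs is bounded in $L^p(\P)$. The increment $\Theta$ is additive in $I$ and in $J$, and every interval is a union of dyadic intervals with at most two of each generation. So the bound extends to all $I$ and $J$.

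Finally, fix $s<t$. By Lemma~\ref{lem:exp} and~\eqref{eq:diag}, $\E[M^\eps_{s,t}(x)M^{\eps'}_{s,t}(x')]$ converges for $x\ne x'$ as $\eps,\eps'\to0$, and it is dominated by $C|x-x'|^{-\varsigma}$. The limit is the same for all choices of the two mollifiers. Hence each Fourier coefficient of $M^\eps_{s,t}$ is Cauchy in $L^2(\P)$, with a limit independent of $m$. The uniform bound in the stronger norm, the Arzel\`a--Ascoli theorem and interpolation give convergence in probability in $\cM$.\qed

\section{Proof of Theorem~\ref{thm:chaos}}\label{app:chaos}

Fix $t>0$, and let $\sigma=\lambda^2t/(8\pi^3)=6t/t_c$.

\subsection{Removing the low modes}

Split $X^\eps=X^\eps_\le+X^\eps_>$ into the modes $|k|\le K$ and $|k|>K$. Define $M^\eps$ as in~\eqref{eq:M}, on $[0,t]$, using $X^\eps_>$ and its own constants $C_1$ and $C_3$. Then
\[
 M^\eps_{0,t}=M^\eps\exp\Bigl\{\lambda\int_0^t\bigl[2X^\eps_\le X^\eps_>+(X^\eps_\le)^2\bigr]+c_\eps\Bigr\}\;.
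\]
The constants $c_\eps$ converge, because $\cQ(\cdot,0)$ is integrable. Since $X^\eps_\le$ converges in $C^{1/3}(\cC^\delta)$, Lemmas~\ref{lem:young} and~\ref{lem:mixed} show that the exponent converges in probability in $\cC^\delta$.

It therefore suffices to study $M^\eps$ for large $K$. Moreover, once the limit is known to exist, its vanishing depends only on the modes above $K$, for every large $K$. By Kolmogorov's zero--one law, this event has probability $0$ or $1$.

Lemmas~\ref{lem:cov} and~\ref{lem:exp} hold for $X_>$, with constants in the former depending on $K$. The corresponding number $q(t)$ tends to zero as $K\to\infty$, by monotone convergence. We fix $K$ with $q(t)\le\frac1{16}$, and write $N^\eps(x)=N^\eps(\one_{[0,t]},x)$ for the truncated field. For real $\theta_i$ with $\sum|\theta_i|\le4$, the two lemmas give
\begin{equation}\label{eq:master}
 \E\exp\sum_i\theta_iN^{\eps_i}(x_i)\asymp\prod_{i,l}\bigl(|x_i-x_l|\vee\eps_i\vee\eps_l\bigr)^{-\sigma\theta_i\theta_l/2}\;,\qquad M^\eps\asymp\eps^{\sigma/2}e^{N^\eps}\;.
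\end{equation}
Here we used that $\int\min(|s|,t)\,\cQ_{\eps,\eps'}(s,x)^2\dd s$ is bounded.

\subsection{Thick points}

Let $N_n(x)$ be the value of $N^{2^{-n}}$ at the centre of the dyadic cube of side $2^{-n}$ containing $x$. Put $\Lambda_n=\sigma n\log2$, and fix $a\in(0,1)$. We apply Markov's inequality to $e^{\theta N_n(x)}$ with $\theta=1-a$, $a$ and $-a$ respectively. By~\eqref{eq:master},
\begin{align}
 \P\{N_n(x)\ge(1-a)\Lambda_n\}&\lesssim e^{-(1-a)^2\Lambda_n/2}\;,\label{eq:t1}\\
 \E\bigl[M^\eps(x)\one_{\{N_n(x)>(1+a)\Lambda_n-1\}}\bigr]&\lesssim e^{-a^2\Lambda_n/2}\qquad\text{for all }\eps\;,\label{eq:t2}\\
 \E\bigl[M^\eps(x)\one_{\{N_n(x)<(1-a)\Lambda_n\}}\bigr]&\lesssim e^{-a^2\Lambda_n/2}\qquad\text{for }\eps\le2^{-n}\;.\label{eq:t3}
\end{align}
If $|x-x'|\vee\eps\vee\eps'\asymp2^{-n}$, the choice $\theta=-1$ gives
\begin{equation}\label{eq:t4}
 \E\bigl[M^\eps(x)M^{\eps'}(x')\one_{\{N_n(x)\le(1+a)\Lambda_n\}}\bigr]\lesssim e^{(1+a)\Lambda_n}e^{(1-1-1+\frac12)\Lambda_n}=2^{n\sigma(\frac12+a)}\;.
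\end{equation}

Let $\cA_n$ be the union of the closed cubes on which $N_n\ge(1-a)\Lambda_n$. By~\eqref{eq:t1} and~\eqref{eq:t3},
\begin{equation}\label{eq:cover}
 \E\,\#\{\text{cubes of }\cA_n\}\lesssim2^{n(3-\sigma(1-a)^2/2)}\;,\qquad\E\int_{\cA_n^c}M^\eps\lesssim2^{-n\sigma a^2/2}\quad(\eps\le2^{-n})\;.
\end{equation}
If $\sigma>6$, choose $a$ so small that the first exponent is negative. Then $\cA_n$ is empty with probability tending to one as $n\to\infty$. Hence $\int M^\eps\to0$ in probability, which proves the second claim of the theorem.

\subsection{Convergence for $t<t_c$}

Let $\sigma<6$, and take $a$ with $\sigma(\frac12+a)<3$. Let $\vartheta:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Define
\[
 \chi(x)=\prod_{n\ge n_0}\vartheta\bigl(N_n(x)-(1+a)\Lambda_n\bigr)\;.
\]
By~\eqref{eq:t2} and~\eqref{eq:t4}, uniformly in $\eps$ and $\eps'$,
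\begin{align}
 \E\int M^\eps(1-\chi)&\lesssim2^{-n_0\sigma a^2/2}\;,\label{eq:bad}\\
 \E\bigl[(M^\eps\chi)(x)\,(M^{\eps'}\chi)(x')\bigr]&\le C_{n_0}|x-x'|^{-\sigma(\frac12+a)}\;.\label{eq:good}
\end{align}

We claim that the left-hand side of~\eqref{eq:good} converges for $x\ne x'$ as $\eps,\eps'\to0$. Consider the finite measure $M^\eps(x)M^{\eps'}(x')\dd\P$. Under it, the joint Laplace transform of $(N_n(x),N_n(x'))_{n\le n_1}$ converges near the origin, by Lemma~\ref{lem:exp} and~\eqref{eq:diag}. So the law of this vector converges weakly. This proves the claim when $\chi$ is replaced by the product over $n\le n_1$.

The estimate~\eqref{eq:t2} also holds with the extra factor $M^{\eps'}(x')$, with a constant depending on $|x-x'|$, by the same use of~\eqref{eq:master}. The factors with $n>n_1$ therefore change the expectation by $O(2^{-n_1\sigma a^2/2})$, uniformly in $\eps$ and $\eps'$. The claim follows.

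By dominated convergence, $\int M^\eps\chi\varphi$ is Cauchy in $L^2(\P)$ for every continuous $\varphi$. By~\eqref{eq:bad}, $\int M^\eps\varphi$ is then Cauchy in $L^1(\P)$. Thus $M^\eps$ and $M^\eps\chi$ converge weakly, in probability, to measures $M\ge M^{(n_0)}$. As $\E M^\eps(x)\asymp1$, we have $\E M(\T^3)>0$. By the zero--one law, $M\ne0$ almost surely.

\subsection{Dimension}

The set $\cA_n^c$ is open, so~\eqref{eq:cover} and Fatou's lemma give $\E M(\cA_n^c)\lesssim2^{-n\sigma a^2/2}$. By the Borel--Cantelli lemma, $M$ is almost surely carried by $\liminf_n\cA_n$. By the first bound in~\eqref{eq:cover}, this set almost surely has dimension at most $3-\sigma(1-a)^2/2$. Intersecting these sets along a sequence $a\to0$ gives a carrier of dimension at most $3-\sigma/2$.

Conversely, \eqref{eq:good} and Fatou's lemma show that
\[
 \E\iint|x-x'|^{-d}\,M^{(n_0)}(\mathrm dx)\,M^{(n_0)}(\mathrm dx')<\infty\qquad\text{for }0<d<3-\sigma(\tfrac12+a)\;.
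\]
A measure of finite $d$-energy gives no mass to sets of dimension less than $d$. By~\eqref{eq:bad}, the expected mass of $M-M^{(n_0)}$ tends to zero as $n_0\to\infty$, so $M$ almost surely has the same property. Letting $a\to0$, we find that $M$ charges no set of dimension less than $3-\sigma/2=3(1-t/t_c)$.\qed

\end{document}
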